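\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\begin{center}
{\Large\textbf{Factoriality of nodal hypersurfaces in $\PP^4$\\[1mm]
by linear algebra}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\noindent\hrulefill
\vspace{2mm}

{\small\textbf{Abstract.} We give a short elementary proof, valid for
every $n\geq 3$, of the factoriality of nodal hypersurfaces of degree
$n$ in $\PP^4$ with fewer than $(n-1)^2$ nodes.}
\vspace{2mm}

\noindent\hrulefill

\section{Introduction}
\label{section:introduction}

We work over $\CC$. A normal variety is \emph{factorial} if all its
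Weil divisors are Cartier, and it is \emph{nodal} if all its singular
points are nodes, that is, ordinary double points. A finite set
$\Sigma\subset\PP^N$ is \emph{$k$-normal} if its points impose
$|\Sigma|$ independent linear conditions on forms of degree $k$.

Throughout the paper, $V_n\subset\PP^4$ denotes a nodal hypersurface of
degree $n\geq 3$. Its factoriality is governed by the position of its
nodes through the following standard criterion, which is also the
starting point of \cite{ChPa06}, \cite{Ch10} and \cite{Kl22}.

\begin{theorem}
\label{theorem:criterion}
The threefold $V_n$ is factorial exactly when $\Sing(V_n)$ is
$(2n-5)$-normal.
\end{theorem}

\begin{proof}
This comes from the defect formula of \cite{Di90} and \cite{Cy01}. For
the present formulation, see \cite[Remark~1.2]{Ch10}.
\end{proof}

A well-known construction shows that $(n-1)^2$ nodes can destroy
factoriality.

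\begin{example}
\label{example:plane}
A general hypersurface of degree $n$ through the plane $x_0=x_1=0$ has
an equation $x_0g_0+x_1g_1=0$. It is nodal, with $(n-1)^2$ nodes given
by $x_0=x_1=g_0=g_1=0$, and the plane fails to be Cartier at each of
them.
\end{example}

Ciliberto and Di Gennaro showed in \cite{CiGe04} that, if there are
fewer nodes than this, then the smooth surfaces in $V_n$ are Cartier
divisors. Cheltsov obtained factoriality for at most $(n-1)^2/4$ nodes
in \cite{Ch05}. Our aim is a simple proof of the sharp statement.

\begin{theorem}
\label{theorem:main}
If $|\Sing(V_n)|\leq (n-1)^2-1$, then $V_n$ is factorial.
\end{theorem}

For $n=5,6,7$ this is the main theorem of Cheltsov and Park
\cite{ChPa06}. They use general projections, Shokurov's vanishing
theorem, the theorems of Davis--Geramita and Eisenbud--Koh, and a case
analysis in each degree. Cheltsov \cite{Ch10} reached all $n$ by
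combining the projection method with the Cayley--Bacharach theorem. One
can also approach the bound through the Eisenbud--Green--Harris
conjecture (see \cite[Section~4]{Kl22}), a much stronger assertion
whose proof is announced in \cite{Op26}.

The simplest earlier proof that we know, and the closest to ours, is
due to Kloosterman \cite[Theorem~4.1]{Kl22}. He restricts the ideal of
the nodes to a hyperplane and constructs a Gorenstein quotient of the
resulting algebra. He then bounds its Hilbert function from below by
the sequence $1,2,\ldots,n-1,\ldots,2,1$, using Gorenstein duality,
Macaulay's growth theorem and Gotzmann's persistence theorem.

We take from him the restriction to a hyperplane, the comparison with
this sequence, and the principle that a small Hilbert function must
strictly decrease when there are no base points
(\cite[Corollary~2.5]{Kl22}; compare Green \cite{Gr89}). However, we
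need no Gorenstein quotient, no duality, and neither of the theorems of
Macaulay and Gotzmann. Instead we follow multiplication by a single
linear form. A linear dependence among $k+1$ products shows that it is
surjective from some degree $k$ on, and an eigenvalue shows that it
cannot be a bijection of non-zero spaces unless there is a base point.
These two facts are proved in Section~\ref{section:preliminaries}, and
Theorem~\ref{theorem:main} follows by counting dimensions.
Theorem~\ref{theorem:criterion} is the only result that we quote.

\section{Preliminaries}
\label{section:preliminaries}

In this section, $I$ is a proper homogeneous ideal of
$\CC[x_1,\ldots,x_N]$, and
\[
B=\CC[x_1,\ldots,x_N]/I=\bigoplus_{k\geq 0}B_k.
\]
Since $B_{k+1}=B_1B_k$, for $z\in B_1$ and $k\geq 1$ we have
\begin{equation}
\label{equation:onto}
B_k=zB_{k-1}\quad\Longrightarrow\quad B_{k+1}=zB_k.
\end{equation}

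\subsection{Multiplication by a linear form}

The first lemma is a special case of a theorem of Eakin and Sathaye
\cite{EaSa76} (see also \cite{Ca05}). We prove it directly.

\begin{lemma}
\label{lemma:surjective}
If $\dim B_k\leq k$, then $B_k=zB_{k-1}$ for some $z\in B_1$.
\end{lemma}

\begin{proof}
Note that $k\geq 1$, because $B_0=\CC$. Let $U\subset B_1$ be the dense
Zariski open set of those $z$ for which $\dim zB_{k-1}$ takes its
largest value $r$. For $(z_0,\ldots,z_k)\in U^{k+1}$, the $k+1$
products
\[
p_i=\prod_{j\neq i}z_j\in B_k,\qquad i=0,\ldots,k,
\]
are linearly dependent. Hence some $p_i$ is a linear combination of the
others, all of which are multiples of $z_i$. Thus $U^{k+1}$ is covered
by the subsets $Z_i=\{p_i\in z_iB_{k-1}\}$. Each $Z_i$ is closed in
$U^{k+1}$, being given by the rank condition
$\dim(\CC p_i+z_iB_{k-1})\leq r$. As $U^{k+1}$ is irreducible, it equals
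one of the $Z_i$. So, for any $z\in U$, the space $zB_{k-1}$ contains
all products of $k$ elements of $U$. These products span $B_k$, because
$U$ spans $B_1$.
\end{proof}

\subsection{Base points}

The second lemma is akin to the regularity criterion of Bayer and
Stillman \cite{BaSt87}. Its proof uses the classical idea of solving
polynomial equations by means of eigenvalues of multiplication maps
(see \cite[Chapter~2]{CLO05}).

\begin{lemma}
\label{lemma:base-point}
Suppose that $B_k=zB_{k-1}$ for some $z\in B_1$ and $k\geq 1$, and that
$\dim B_{k+1}=\dim B_k\neq 0$. Then the forms of degree at most $k+1$
in $I$ have a common zero in $\PP^{N-1}$.
\end{lemma}

\begin{proof}
We use induction on $\dim B_1$. Note that $z\neq 0$. If $B_1=\CC z$,
then $x_i=c_iz$ in $B$ for some non-zero vector $c=(c_1,\ldots,c_N)$.
A form $f\in I$ of degree $j\leq k+1$ gives the relation $f(c)z^j=0$ in
$B$. Since $z^{k+1}$ spans $B_{k+1}\neq 0$, we get $f(c)=0$.

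Otherwise, pick $x\in B_1\setminus\CC z$. The map
$z\colon B_k\to B_{k+1}$ is surjective by \eqref{equation:onto}, hence
bijective. Let $\lambda$ be an eigenvalue of the endomorphism $z^{-1}x$
of $B_k$, and put $y=x-\lambda z\neq 0$. Then $y\colon B_k\to B_{k+1}$
has a kernel, so that $yB_k\neq B_{k+1}$. Because $z(yB_{k-1})=yB_k$,
multiplication by $z$ induces a bijection
\[
B_k/yB_{k-1}\longrightarrow B_{k+1}/yB_k\neq 0.
\]
Thus $B/yB$ satisfies the hypotheses of the lemma. Its part of degree
one is smaller than $B_1$ and its defining ideal contains $I$, so the
induction hypothesis provides the required point.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

Put $\Sigma=\Sing(V_n)$ and $m=n-2$, so that $|\Sigma|<(m+1)^2$. We may
assume that $\Sigma$ is not empty. By Theorem~\ref{theorem:criterion},
it suffices to show that $\Sigma$ is $(2m-1)$-normal.

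\subsection{The graded algebra of the nodes}

Choose coordinates in which the hyperplane $x_0=0$ misses $\Sigma$, and
view $\Sigma$ as a subset of the affine chart $x_0=1$. Let $W_k$ be the
space of functions on $\Sigma$ given by polynomials of degree at most
$k$ in $x_1,\ldots,x_4$, and let $W_{-1}=0$. The set $\Sigma$ is
$k$-normal precisely when $\dim W_k=|\Sigma|$, and this holds for all
large $k$. Consider the graded algebra
\[
B=\bigoplus_{k\geq 0}W_k/W_{k-1}=\CC[x_1,\ldots,x_4]/I,
\]
where $I$ is spanned by the top-degree parts of the polynomials that
vanish on $\Sigma$. Put $h_k=\dim B_k$. Then $\sum_k h_k=|\Sigma|$, and
we have to prove that $h_j=0$ for all $j\geq 2m$.

Let $F=0$ be the equation of $V_n$. The partial derivatives of $F$
vanish on $\Sigma$, so $I$ contains the forms
\begin{equation}
\label{equation:partials}
\frac{\partial F}{\partial x_i}(0,x_1,\ldots,x_4),\qquad i=0,\ldots,4,
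\end{equation}
of degree $m+1$. They have no common zero in $\PP^3$, since such a zero
would be a singular point of $V_n$ on the hyperplane $x_0=0$.

\subsection{Counting dimensions}

Comparing the two sums in
\[
h_0+h_1+\cdots+h_{2m}<(m+1)^2=1+2+\cdots+(m+1)+\cdots+2+1
\]
term by term, we find an index $k\leq 2m$ with
\[
h_k\leq\min\{k,\,2m-k\}.
\]
By Lemma~\ref{lemma:surjective} and \eqref{equation:onto}, there is
$z\in B_1$ such that $B_j=zB_{j-1}$ for all $j\geq k$. In particular,
$h_k\geq h_{k+1}\geq\cdots$. Put $\ell=\max\{k,m\}$. Since
$h_k\leq 2m-k$ and $h_k\leq m$, we have
\[
h_\ell\leq h_k\leq 2m-\ell.
\]
For $j\geq\ell$, the forms \eqref{equation:partials} have degree at
most $j+1$, so Lemma~\ref{lemma:base-point} excludes the possibility
$h_{j+1}=h_j\neq 0$. Hence the sequence $h_\ell,h_{\ell+1},\ldots$ drops
by at least one at each step until it reaches zero, where it stays.
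This takes at most $2m-\ell$ steps. Therefore $h_j=0$ for all
$j\geq 2m$, and $V_n$ is factorial. \qed

\begin{thebibliography}{99}

\bibitem{BaSt87}
D.~Bayer and M.~Stillman, \emph{A criterion for detecting
$m$-regularity}, Invent. Math. \textbf{87} (1987), 1--11.

\bibitem{Ca05}
G.~Caviglia, \emph{A theorem of Eakin and Sathaye and Green's
hyperplane restriction theorem}, arXiv:math/0510397.

\bibitem{Ch05}
I.~Cheltsov, \emph{On factoriality of nodal threefolds}, J. Algebraic
Geom. \textbf{14} (2005), 663--690.

\bibitem{Ch10}
I.~Cheltsov, \emph{Factorial threefold hypersurfaces}, J. Algebraic
Geom. \textbf{19} (2010), 781--791.

\bibitem{ChPa06}
I.~Cheltsov and J.~Park, \emph{Factorial hypersurfaces in $\PP^4$ with
nodes}, Geom. Dedicata \textbf{121} (2006), 205--219.

\bibitem{CiGe04}
C.~Ciliberto and V.~Di~Gennaro, \emph{Factoriality of certain
hypersurfaces of $\PP^4$ with ordinary double points}, Encyclopaedia
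Math. Sci. \textbf{132}, Springer, 2004, 1--7.

\bibitem{CLO05}
D.~Cox, J.~Little and D.~O'Shea, \emph{Using algebraic geometry}, 2nd
ed., Springer, 2005.

\bibitem{Cy01}
S.~Cynk, \emph{Defect of a nodal hypersurface}, Manuscripta Math.
\textbf{104} (2001), 325--331.

\bibitem{Di90}
A.~Dimca, \emph{Betti numbers of hypersurfaces and defects of linear
systems}, Duke Math. J. \textbf{60} (1990), 285--298.

\bibitem{EaSa76}
P.~Eakin and A.~Sathaye, \emph{Prestable ideals}, J. Algebra
\textbf{41} (1976), 439--454.

\bibitem{Gr89}
M.~Green, \emph{Components of maximal dimension in the
Noether--Lefschetz locus}, J. Differential Geom. \textbf{29} (1989),
295--302.

\bibitem{Kl22}
R.~Kloosterman, \emph{Maximal families of nodal varieties with defect},
Math. Z. \textbf{300} (2022), 1141--1156. Statements are numbered as in
arXiv:1310.0227.

\bibitem{Op26}
OpenAI, \emph{Commuting division-coefficient forms and the Artinian
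Eisenbud--Green--Harris conjecture}, preprint, September 2026,
\texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
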